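\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\mathfrak d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp spectral cluster estimates]{Sharp spectral cluster estimates for elliptic operators with convex cospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sogge found the $L^2\to L^q$ norms of spectral clusters for the Laplacian, and Seeger and Sogge treated elliptic operators whose cospheres have nonvanishing curvature. We remove the curvature assumption for convex cospheres, in every dimension and for all $2<q<\infty$. The norm is given by the size of caps averaged along bicharacteristics, up to constants in the finite type case and up to $\lambda^\varepsilon$ in general. For nonconvex analytic cospheres in dimension $n\ge4$, we show that the local propagator retains the fraction $\frac2{n-1}$ of the frozen decay exponent, and that this fraction is optimal.
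\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed smooth manifold of dimension $n\ge2$ with a smooth positive density. Let $P$ be a self-adjoint classical elliptic pseudodifferential operator of order one with principal symbol $p>0$, for instance the $m$-th root of a positive elliptic differential operator of order $m$. In this paper, we study the norms of the spectral projections
\[
\chi_\lambda=\mathbf 1_{[\lambda,\lambda+1)}(P):L^2(M)\to L^q(M),
\]
which control the concentration of eigenfunctions. They depend on the geometry of the cospheres $\Sigma_x=\{\xi:p(x,\xi)=1\}$.

For the Laplacian, the sharp bound is due to Sogge \cite{So88}:
\begin{equation}\label{sogge}
\|\chi_\lambda\|_{2\to q}\lesssim\lambda^{\max\{\frac{n-1}2-\frac nq,\ \frac{n-1}2(\frac12-\frac1q)\}}.
\end{equation}
Seeger and Sogge \cite{SS89} proved \eqref{sogge} whenever the $\Sigma_x$ have nonvanishing Gaussian curvature. Applications such as the resolvent estimates of \cite{KU15} inherit this hypothesis. It already fails for $\sum_jc_j(x)D_j^4$. The estimates of Koch and Tataru \cite{KT05} (see also \cite{KTZ07}) use a fixed number of nonvanishing principal curvatures, and for this operator all of them vanish at some points.

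With constant coefficients, the question is the $L^2$ restriction problem for a degenerate hypersurface. For convex hypersurfaces of finite type it is settled by the decay estimate of Bruna, Nagel and Wainger \cite{BNW88} and Greenleaf's theorem \cite{G81}, see \cite{I99}. For surfaces in $\R^3$ we refer to \cite{IM16}. Related dispersive estimates for symbols independent of $x$ are in \cite{Su94,Su96,MR10}.

Variable coefficients bring two difficulties. The phase of the propagator is a nonlinear perturbation of the frozen symbol, and the decay of degenerate oscillatory integrals is in general unstable under perturbation \cite{V76}. Moreover, a bicharacteristic may cross the degenerate set or stay in it, so the sharp bound cannot be read off from individual cospheres. To our knowledge, the sharp bound was not known even for convex cospheres of finite type.

We determine it for all convex cospheres. Cover $M$ by finitely many open coordinate balls whose doubles are also charts, and fix sufficiently small $\rho,T_0>0$. A \emph{segment} is an integral curve $\Gamma=(\gamma,\zeta):[0,T]\to\{p=1\}$ of the Hamilton field of $p$, with $0<T\le T_0$ and with $\gamma$ inside one of the balls. In these coordinates, set
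\[
E(s,\eta)=p(\gamma(s),\eta)-\eta\cdot\dot\gamma(s).
\]
If the cospheres are convex, then $E\ge0$, with equality at $\eta=\zeta(s)$. For $\xi\in\Sigma_{\gamma(0)}$, let $\eta_\xi$ solve
\begin{equation}\label{transport}
\dot\eta_\xi=-\partial_xp(\gamma,\eta_\xi),\qquad\eta_\xi(0)=\xi.
\end{equation}
We define the \emph{averaged cap}
\[
\cC(\Gamma,\delta)=\Big\{\xi\in\Sigma_{\gamma(0)}:|\xi-\zeta(0)|\le\rho,\ \int_0^TE(s,\eta_\xi(s))\,ds\le\delta\Big\}
\]
and, with $\sigma$ denoting surface measure,
\begin{equation}\label{M}
\cM_q(\lambda)=\sup_\Gamma\ T^{\frac2q}\Big(\lambda^{n-1}\sigma\big(\cC(\Gamma,\lambda^{-1})\big)\Big)^{1-\frac2q}.
\end{equation}
The cospheres are of \emph{finite type} if no line has contact of infinite order with any of them. This holds whenever $p$ is real analytic in $\xi$.

\begin{theorem}\label{main}
Suppose that every $\Sigma_x$ is convex. Let $2<q<\infty$ and $\varepsilon>0$. Then for all large $\lambda$,
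\begin{equation}\label{upper}
\|\chi_\lambda\|_{2\to q}^2\le C\lambda^\varepsilon\cM_q(\lambda),
\end{equation}
and there is $\lambda'$ with $|\lambda'-\lambda|\le C\lambda^\varepsilon$ such that
\begin{equation}\label{lower}
\|\chi_{\lambda'}\|_{2\to q}^2\ge c\,\cM_q(\lambda).
\end{equation}
If the cospheres are of finite type, both statements hold with $\varepsilon=0$.
\end{theorem}

\begin{remark}\label{rem}
(a) The shift to $\lambda'$ is necessary, since an interval $[\lambda,\lambda+1)$ may contain no eigenvalue.

(b) With nonvanishing curvature, $\sigma(\cC(\Gamma,\lambda^{-1}))\approx(1+\lambda T)^{-(n-1)/2}$. The choices $T=\lambda^{-1}$ and $T=T_0$ give the two exponents in \eqref{sogge}.

(c) In general, intermediate lengths can be extremal. Let $n=2$, and suppose that the curvature vanishes only in charts where $\{p=1\}$ is locally $\xi_2=1-\xi_1^4-x_2^2\xi_1^2$, and that it does vanish there. Then the sharp exponent of $\|\chi_\lambda\|_{2\to q}$ is
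\[
\max\Big\{\frac14-\frac1{2q},\ \frac25-\frac1q,\ \frac12-\frac2q\Big\}.
\]
The middle term comes from $T=\lambda^{-1/5}$ and dominates for $\frac{10}3<q<10$.
\end{remark}

One consequence is that, under convexity, variable coefficients are never worse than frozen ones.

\begin{cor}\label{frozen}
Suppose that the cospheres are convex and of finite type, and that for some $\beta>0$,
\[
\sigma\{\eta\in\Sigma_x:1-\eta\cdot\partial_\xi p(x,\zeta)\le\delta\}\lesssim\delta^\beta\qquad(x\in M,\ \zeta\in\Sigma_x,\ \delta>0).
\]
Then for $2<q<\infty$,
\[
\|\chi_\lambda\|_{2\to q}\lesssim\lambda^{\max\{\frac{n-1}2-\frac nq,\ (n-1-\beta)(\frac12-\frac1q)\}}.
\]
\end{cor}

For example, $\beta=\frac{n-1}{2m}$ is admissible for the $2m$-th root of an operator with principal part $\sum_jc_j(x)D_j^{2m}$, $c_j>0$. Without convexity, only part of the frozen decay survives.

\begin{theorem}\label{nonconvex}
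Let $n\ge4$, and let $M$ and $p$ be real analytic. Suppose that
\[
\int_{\Sigma_x}e^{iv\cdot\xi}\,b\,d\sigma=O(|v|^{-\beta})\qquad\text{for each }x\in M\text{ and each }b\in C^\infty(\Sigma_x),
\]
where $\beta>0$. Then the local propagators satisfy the dispersive estimate \eqref{disp} with exponent $\frac{2\beta}{n-1}$, and
\[
\|\chi_\lambda\|_{2\to q}\lesssim\lambda^{\frac{n-1}2-\frac nq}\qquad\text{for }\ 2+\tfrac{n-1}\beta<q<\infty.
\]
\end{theorem}

The factor $\frac2{n-1}$ in the dispersive estimate cannot be increased, see the Appendix. We do not claim that the range of $q$ in Theorem \ref{nonconvex} is optimal.

The main ingredient for Theorem \ref{main} is that the phase of the propagator is exactly convex in the frequency variable. Its sublevel sets are measured by $E$, which is the Weierstrass excess function of the calculus of variations. The uniform estimate of \cite{BNW88} therefore applies and gives the upper bound. For the lower bound we take a segment that nearly maximizes \eqref{M}. Maximality forces its cap to be as large as the caps of its long subsegments, and this keeps the associated wave packet concentrated.

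Section \ref{s2} describes the local setting and the uniform estimates, and states the key Proposition \ref{key}. Theorem \ref{main} is proved in Section \ref{s3}, and Proposition \ref{key} in Section \ref{s4}. Section \ref{s5} treats Corollary \ref{frozen}, Remark \ref{rem}(c) and Theorem \ref{nonconvex}.

\medskip
\noindent\textbf{Notation.}
We put $d=n-1$, $h=\lambda^{-1}$, $\theta=1-\frac2q$ and $x=(x',x_n)$. For a set, $|\cdot|$ is Lebesgue measure. Implicit constants may depend on $P,q,\varepsilon$ and the fixed choices above, but not on $\lambda$, $\delta$ or $\Gamma$.

\section{Preliminaries}\label{s2}

\subsection{The local setting}
Fix $(x_0,\xi_0)\in\{p=1\}$ and rotate the coordinates so that $\partial_\xi p(x_0,\xi_0)$ points in the positive $x_n$ direction. Rotations preserve \eqref{transport} and the caps. Near $(x_0,\xi_0)$, the set $\{p=1\}$ is a graph
\[
\xi_n+a(x,\xi')=0,\qquad|\partial_{\xi'}a|\le1.
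\]
Let $S_r(x,\xi')$ be the corresponding solution of the eikonal equation,
\[
p(x,\partial_xS_r)=1,\qquad S_r|_{x_n=r}=x'\cdot\xi'.
\]
There are $0<c_1\ll c_0$, uniform in $(x_0,\xi_0)$, such that $S_r$ has uniformly bounded derivatives for $|x-x_0|\le c_0$, $|r-x_{0,n}|\le c_0$ and $\xi'\in D:=B(\xi_0',4c_0)$. We call
\[
\cU=\{|x-x_0|\le c_1,\ |\xi-\xi_0|\le c_0\}
\]
a \emph{patch}. We take $\rho\le c_0$ and $T_0\ll c_1$. In the $C^\infty$ topology in $\xi'$,
\begin{equation}\label{expand}
\frac{x'\cdot\xi'-S_r(x,\xi')}{x_n-r}=a(x,\xi')+O(|x_n-r|).
\end{equation}

We use the reduction of Koch, Tataru and Zworski \cite{KTZ07}, see also \cite[Chapter 10]{Z12}. Extend $a$ to a real compactly supported symbol, and let $U(t,r)$ be the unitary propagator of $hD_t+a^w(x',t,hD_{x'})$, where $t=x_n$. Let $\Theta$ be a self-adjoint semiclassical cutoff to a small neighborhood of $(x_0',\xi_0')$, and let $I$ be a short interval around $x_{0,n}$. For $t,r\in I$ and $x=(x',t)$, the kernel of $\Theta U(t,r)\Theta$ is
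\begin{equation}\label{kernel}
G_{t,r}(x',y')=(2\pi h)^{-d}\int e^{\frac ih(S_r(x,\xi')-y'\cdot\xi')}\,b\,d\xi'+O(h^\infty).
\end{equation}
The amplitude $b$ is bounded in $C^\infty$ and supported near $(x_0,\xi_0')$.

\begin{lemma}\label{reduce}
Suppose that for every $(x_0,\xi_0)$ and all sufficiently small $\Theta$ and $I$,
\[
\|\Theta U(t,r)\Theta\|_{q'\to q}\lesssim A\,|t-r|^{-2/q},\qquad A\ge1.
\]
Then $\|\chi_\lambda\|_{2\to q}^2\lesssim A$.
\end{lemma}

\begin{proof}
Let $u=\chi_\lambda u$ with $\|u\|_2=1$. By a microlocal partition of unity and elliptic factorization of $p-1$, the function $u$ is, up to $O(h^\infty)$, a finite sum of functions $v$ supported in $t\in I$ such that
\[
v=\Theta v+O(h^\infty),\qquad(hD_t+a^w)v=hg,\qquad\|g\|_2\lesssim1.
\]
The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give
\[
\|\Theta U(\cdot,r)f\|_{L^q(I\times\R^d)}\lesssim A^{1/2}\|f\|_2.
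\]
Now apply Minkowski's inequality to $v(t)=i\int_{r<t}U(t,r)g(r)\,dr$.
\end{proof}

\subsection{Results on uniform estimates}
For a function $\psi$, write
\[
\psi_{\xi_1}(\xi)=\psi(\xi)-\psi(\xi_1)-\nabla\psi(\xi_1)\cdot(\xi-\xi_1).
\]
The finite type case of the next lemma is the theorem of \cite{BNW88}, see also \cite{R12}. We include a proof, since we need uniformity and the general convex case.

\begin{lemma}\label{bnw}
Let $\psi$ be smooth and convex on a closed ball $B\subset\R^d$, and let $b$ be smooth and supported in the interior of $B$. For $\mu\ge1$ and $\varepsilon>0$,
\[
\Big|\int e^{i\mu\psi}b\,d\xi\Big|\le C\mu^\varepsilon\sup_{\xi_1\in B}\big|\{\xi\in B:\psi_{\xi_1}(\xi)\le\mu^{-1}\}\big|.
\]
The constant depends only on $\varepsilon$, on $B$, and on bounds for $b$, its derivatives, and the derivatives of $\psi$ of order at least two. If $\sum_{j=2}^k|\partial_e^j\psi|\ge c$ on $B$ for all unit vectors $e$, one may take $\varepsilon=0$, with $C$ depending also on $k$ and $c$.
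\end{lemma}

\begin{proof}
In the finite type case put $B'=B$. Otherwise, split $b$ smoothly into $O(\mu^\varepsilon)$ pieces at scale $\mu^{-\varepsilon/d}$. We treat one piece, and let $B'$ be the intersection of $B$ with a ball of this scale containing its support.

Let $\xi_1$ minimize $\psi$ on $B'$, and assume $\psi(\xi_1)=0$. Put $Z_\delta=\{\xi\in B':\psi\le\delta\}$. Minimality gives $\psi_{\xi_1}\le\psi$ on $B'$. It therefore suffices to bound the integral by $C|Z_{1/\mu}|$.

We claim that for some fixed $N\ge2$,
\begin{equation}\label{diam}
(\operatorname{diam}Z_\delta)^N\lesssim\delta\qquad(\delta\ge\mu^{-1}).
\end{equation}
In the general case, take $N\ge d/\varepsilon$. In the finite type case, $\psi_{\xi_1}$ is nondecreasing along rays from $\xi_1$, and its Taylor polynomial of degree $k$ along each ray has a coefficient bounded below. Hence $\psi_{\xi_1}(\xi)\gtrsim|\xi-\xi_1|^k$, and we take $N=k$.

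By John's theorem, there is an affine map $L$ such that $L^{-1}Z_\delta$ lies between concentric balls of radii $1$ and $d$. On this set, $\tilde\psi=\delta^{-1}\psi\circ L$ takes values in $[0,1]$. Its derivatives of order at least $N$ are bounded by \eqref{diam}, so all its derivatives are bounded by Taylor's formula. The same is true of the rescaled amplitude. By convexity, $|\nabla\tilde\psi|\ge\frac1{8d}$ wherever $\tilde\psi\ge\frac14$.

Decompose the integral smoothly into the part $\psi\le2/\mu$ and the parts $\delta/4\le\psi\le\delta$, where $\delta=2^j/\mu$ and $j\ge1$. Integration by parts bounds the $j$-th part by $C2^{-j(d+1)}|Z_\delta|$. Convexity gives $|Z_\delta|\le2^{jd}|Z_{1/\mu}|$, and the series converges.
\end{proof}

For Theorem \ref{nonconvex} we need two results in the plane. Let $f\not\equiv0$ be real analytic near $0\in\R^2$, with $f(0)=0$ and $\nabla f(0)=0$. Its Newton distance $\dd$ is the coordinate of the point where the diagonal meets the boundary of the Newton polygon. Its \emph{height} is the supremum of $\dd$ over analytic coordinate systems.

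\begin{theorem}[Karpushkin \cite{K84}, Varchenko \cite{V76}]\label{karp}
Let $f$ have height at most $H$. For each small $r>0$ there are $\epsilon>0$, $N\in\mathbb N$ and a neighborhood $V$ of $0$ such that
\[
\Big|\int e^{i\mu(f+g)}b\Big|\lesssim\mu^{-1/H}\log(2+\mu)\,\|b\|_{C^N}\qquad(\mu\ge1)
\]
for all $b\in C_0^\infty(V)$ and all real $g$ that extend holomorphically to the complex ball of radius $r$ with $|g|\le\epsilon$.
\end{theorem}

The second result is Varchenko's algorithm \cite{V76}, in the form of \cite[Theorem 3.3 and Section 4]{IM11}. Suppose that $\dd$ is smaller than the height. Then the diagonal meets the interior of a compact edge $w_1i+w_2j=1$, and the corresponding principal part has a real root of multiplicity greater than $\dd$. If $w_1\le w_2$, this root is $\xi_2=c\,\xi_1^{m}$ with $m=w_2/w_1\in\mathbb N$, and one replaces $\xi_2$ by $\xi_2-c\,\xi_1^m$. The successive Newton distances reach the height or converge to it.

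\subsection{The key proposition}
Let $\Gamma$ be a segment in a patch $\cU$, and put $y=\gamma(0)$ and $r=y_n$. Define
\begin{gather*}
\Delta_\Gamma(\xi')=T+y'\cdot\xi'-S_r(\gamma(T),\xi'),\\
K_\Gamma(\delta,\varrho)=\{\xi':|\xi'-\zeta'(0)|\le\varrho,\ \Delta_\Gamma(\xi')\le\delta\}.
\end{gather*}
For $0\le s<T$, let $\Gamma_s$ be the restriction of $\Gamma$ to $[s,T]$, and put $\eta(s,\xi')=\partial_xS_r(\gamma(s),\xi')$.

\begin{prop}\label{key}
Suppose that the cospheres are convex, and fix $0<\varrho\le2c_0$.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{excess}
\Delta_\Gamma(\xi')=\int_0^TE\big(s,\eta(s,\xi')\big)\,ds.
\end{equation}
The function $-S_r(\gamma(T),\cdot)$ is convex on $D$, and $\Delta_\Gamma$ is obtained from it by subtracting its tangent plane at $\zeta'(0)$.
\item[(ii)] The set $K_\Gamma(\delta,\varrho)$ is convex and contains a ball of radius $c\min\{1,\sqrt{\delta/T}\}$ about $\zeta'(0)$. Moreover,
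\[
|K_\Gamma(\delta,\varrho)|\approx\sigma(\cC(\Gamma,\delta)),\qquad|K_\Gamma(t\delta,\varrho)|\le t^d|K_\Gamma(\delta,\varrho)|\quad(t\ge1).
\]
\item[(iii)] If $|\xi'-\zeta'(0)|\le c_0$, then $\Delta_{\Gamma_s}(\eta'(s,\xi'))\le4\Delta_\Gamma(\xi')$.
\end{itemize}
\end{prop}

The proof is given in Section \ref{s4}. By (ii),
\begin{equation}\label{growth}
\cM_q(\lambda)\gtrsim1,\qquad\cM_q(\mu)\lesssim(1+|\mu-\lambda|)^d\cM_q(\lambda)\quad(\lambda,\mu\ge1).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{The upper bound}
We verify the hypothesis of Lemma \ref{reduce}. By taking adjoints, we may assume $t>r$. The integral in \eqref{kernel} has phase $-\mu\psi$, where
\[
\mu=\frac{t-r}h,\qquad\psi(\xi')=\frac{y'\cdot\xi'-S_r(x,\xi')}{t-r}.
\]
Let $B$ be a small ball about $\xi_0'$ whose interior contains the $\xi'$-support of the amplitude. For $\xi_1'\in B$, follow the characteristic of $S_r(\cdot,\xi_1')$ from $x$ back to the hyperplane $x_n=r$. If $\Theta$ and $I$ are small, this gives a segment $\Gamma$ in $\cU$ with
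\[
\gamma(T)=x,\qquad\zeta'(0)=\xi_1',\qquad T\approx t-r.
\]
By Proposition \ref{key}(i), $\psi$ is convex and $(t-r)\psi_{\xi_1'}=\Delta_\Gamma$.

By \eqref{expand}, the derivatives of $\psi$ of order at least two are bounded. If the cospheres are of finite type, compactness gives $k$ and $c>0$ with $\sum_{j=2}^k|\partial_e^ja|\ge c$. By \eqref{expand} again, $\psi$ satisfies the same condition with $c/2$.

Lemma \ref{bnw} and Proposition \ref{key}(ii) now yield
\begin{equation}\label{kerbound}
|G_{t,r}|\lesssim h^{-d-\varepsilon}\sup_{T\approx t-r}\sigma(\cC(\Gamma,h)),
\end{equation}
with $\varepsilon=0$ in the finite type case. For $\mu\le1$ this is trivial, because the caps then have measure $\approx1$. The error in \eqref{kernel} is absorbed, because the caps always have measure $\gtrsim h^{d/2}$.

Interpolating \eqref{kerbound} with the $L^2$ bound and using \eqref{M}, we get
\[
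\|\Theta U(t,r)\Theta\|_{q'\to q}\lesssim h^{-\varepsilon}\cM_q(\lambda)\,|t-r|^{-2/q}.
\]
This proves \eqref{upper}.

\subsection{The lower bound}
Choose a segment $\Gamma$ for which the expression in \eqref{M} is at least $\frac12\cM_q(\lambda)$, and use the patch centered at $\Gamma(0)$. For $0\le s\le T/2$, the segment $\Gamma_s$ also competes in \eqref{M}, and its length is at least $T/2$. Hence
\begin{equation}\label{maximal}
\sigma(\cC(\Gamma_s,h))\lesssim\sigma(\cC(\Gamma,h)).
\end{equation}
Let $0<\kappa\le\frac14$ be a small constant, to be fixed below, and put
\[
K=K_\Gamma(\kappa h,c_0),\qquad K_s=K_{\Gamma_s}(h,2c_0).
\]
By \eqref{maximal} and Proposition \ref{key}(ii), $|K_s|\lesssim_\kappa|K|\approx_\kappa\sigma(\cC(\Gamma,h))$.

Let $\varphi$ be a cutoff equal to one on the ball $|x-x_0|\le c_1$ and supported where $S_r$ is defined. Set
\[
u(x)=\varphi(x)\int_Ke^{\frac ih(S_r(x,\xi')-y'\cdot\xi')}\,d\xi'.
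\]

\medskip
\noindent\textbf{Step 1: $u$ is a quasimode.}
By the eikonal equation,
\[
(P-\lambda)^N(\varphi e^{iS_r/h})=b_Ne^{iS_r/h}+O(h^\infty),
\]
where $b_N$ is bounded in $C^\infty$ and supported in $\operatorname{supp}\varphi$. The matrix $\partial_{x'}\partial_{\xi'}S_r$ is close to the identity. H\"ormander's $L^2$ estimate for nondegenerate oscillatory integral operators, applied for each $x_n$, gives
\begin{equation}\label{L2}
\|(P-\lambda)^Nu\|_2^2\lesssim_Nh^d|K|\qquad(N\ge0).
\end{equation}

\medskip
\noindent\textbf{Step 2: $u$ is large on a tube.}
Fix $0\le s\le T/2$. The map $\xi'\mapsto\eta'(s,\xi')$ is $C^1$-close to the identity and sends $\zeta'(0)$ to $\zeta'(s)$. By Proposition \ref{key}(iii), it maps $K$ into $K_s$. Let
\[
V_s=\{w\in\R^d:|w\cdot(\eta'-\zeta'(s))|\le\kappa h\ \text{ for all }\eta'\in K_s\}.
\]
Since $K_s$ is convex, John's theorem gives $|V_s|\gtrsim_\kappa h^d/|K_s|\gtrsim_\kappa h^d/|K|$. Since $K_s$ contains a ball of radius $c\sqrt h$ about $\zeta'(s)$, we have $|w|\le C\kappa\sqrt h$ on $V_s$.

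Take $x=(\gamma'(s)+w,\gamma_n(s))$ with $w\in V_s$, and write $\Phi(\xi')=S_r(x,\xi')-y'\cdot\xi'$. For $\xi'\in K$, Taylor's formula in $w$ and \eqref{excess} on $[0,s]$ give
\[
\Phi(\xi')-\Phi(\zeta'(0))=-\int_0^sE\big(\tau,\eta(\tau,\xi')\big)\,d\tau+w\cdot\big(\eta'(s,\xi')-\zeta'(s)\big)+O(|w|^2).
\]
Each term is $O(\kappa h)$, with constants independent of $\kappa$. We fix $\kappa$ so small that $|u(x)|\ge\frac12|K|$ at all these points. Since $\dot\gamma_n\approx1$, they fill a set of measure $\gtrsim Th^d/|K|$. Therefore
\begin{equation}\label{Lq}
\frac{\|u\|_q^2}{h^d|K|}\gtrsim T^{2/q}\big(h^{-d}|K|\big)^{\theta}\gtrsim\cM_q(\lambda).
\end{equation}

\medskip
\noindent\textbf{Step 3: passage to a cluster.}
Write $u=\sum_{j\in\mathbb Z}\chi_{\lambda+j}u$. By \eqref{L2} and \eqref{Lq},
\[
\cM_q(\lambda)^{1/2}\lesssim\sum_j(1+|j|)^{-d-3}\|\chi_{\lambda+j}\|_{2\to q}.
\]
So for some $j$,
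\[
\|\chi_{\lambda+j}\|_{2\to q}^2\gtrsim(1+|j|)^{2d+2}\cM_q(\lambda).
\]
On the other hand, \eqref{upper} and \eqref{growth} give
\[
\|\chi_{\lambda+j}\|_{2\to q}^2\lesssim\lambda^\varepsilon(1+|j|)^{d+1}\cM_q(\lambda)
\]
for $\varepsilon\le1$. This also holds when $\lambda+j$ is below any fixed level, since only finitely many eigenvalues lie there. Hence $|j|\lesssim\lambda^\varepsilon$, and \eqref{lower} holds with $\lambda'=\lambda+j$. In the finite type case $\varepsilon=0$ throughout. \qed

\section{Proof of Proposition \ref{key}}\label{s4}

\subsection{Proof of (i)}
Since $p(x,\partial_xS_r)=1$,
\[
E\big(s,\eta(s,\xi')\big)=1-\frac d{ds}S_r(\gamma(s),\xi').
\]
Integration gives \eqref{excess}. As $p$ is convex and homogeneous of degree one in $\xi$, and $\dot\gamma=\partial_\xi p(\gamma,\zeta)$, we have $E\ge0$. Also $\eta(s,\zeta'(0))=\zeta(s)$ by the method of characteristics. Thus $\Delta_\Gamma\ge0$ on $D$, with equality at $\zeta'(0)$. In other words, $-S_r(x,\cdot)$ has a supporting affine function at $\zeta'(0)$, where $x=\gamma(T)$.

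For any $\xi_1'\in D$, the same argument applies to the characteristic of $S_r(\cdot,\xi_1')$ that ends at $x$. So $-S_r(x,\cdot)$ has a supporting affine function at every point of $D$, and it is convex.

\subsection{A comparison lemma}
The integral of $E$ depends little on how the covector is transported.

\begin{lemma}\label{compare}
Let $S$ be one of the functions $S_r(\cdot,\xi')$, and put $\eta(s)=\nabla S(\gamma(s))$. Let $\tilde\eta$ solve the equation in \eqref{transport} with $\tilde\eta(0)=\eta(0)$. If $T_0$ is small, then
\[
\frac12\int_0^TE(s,\eta)\,ds\le\int_0^TE(s,\tilde\eta)\,ds\le2\int_0^TE(s,\eta)\,ds.
\]
\end{lemma}

\begin{proof}
The function $E$ is nonnegative and has bounded second derivatives near $\xi_0$. Hence $|\partial_\eta E|\lesssim\sqrt E$, and $\sqrt E$ is Lipschitz in $\eta$. Differentiating the eikonal equation gives $\partial_xp+S''\partial_\xi p=0$. Since $\partial_\eta E=\partial_\xi p(\gamma,\eta)-\dot\gamma$,
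\[
\dot\eta=S''\dot\gamma=-\partial_xp(\gamma,\eta)-S''\,\partial_\eta E(s,\eta).
\]
Put $\Delta=\int_0^TE(s,\eta)\,ds$. The inequalities of Gronwall and Cauchy--Schwarz yield
\[
|\eta-\tilde\eta|\lesssim\int_0^T\sqrt{E(s,\eta)}\,ds\le\sqrt{T\Delta}.
\]
It follows that
\[
\big\|\sqrt{E(\cdot,\eta)}-\sqrt{E(\cdot,\tilde\eta)}\big\|_{L^2(0,T)}\le CT\sqrt\Delta.
\]
The lemma holds once $CT_0\le\frac14$.
\end{proof}

\subsection{Proof of (ii) and (iii)}
By (i), $K_\Gamma(\delta,\varrho)$ is convex. By (i) and \eqref{expand}, $\Delta_\Gamma(\xi')\lesssim T|\xi'-\zeta'(0)|^2$, which gives the ball. Contraction by $t^{-1}$ toward $\zeta'(0)$ maps $K_\Gamma(t\delta,\varrho)$ into $K_\Gamma(\delta,\varrho/t)$. This proves the last inequality in (ii). It also shows that changing $\delta$ or $\varrho$ by a constant factor changes the volume by at most a constant factor.

By \eqref{excess} and Lemma \ref{compare}, the projection of $\cC(\Gamma,\delta)$ to the $\xi'$ variables lies between $K_\Gamma(\delta/2,\rho/2)$ and $K_\Gamma(2\delta,\rho)$. This completes (ii).

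For (iii), consider the eikonal solutions $S_r(\cdot,\xi')$ and $S_{\gamma_n(s)}(\cdot,\eta'(s,\xi'))$. They have the same gradient at $\gamma(s)$. Applying Lemma \ref{compare} to both on $\Gamma_s$, we obtain
\[
\Delta_{\Gamma_s}(\eta'(s,\xi'))\le4\int_s^TE\big(\tau,\eta(\tau,\xi')\big)\,d\tau\le4\Delta_\Gamma(\xi').\qquad\qed
\]

\section{Estimates in terms of the frozen symbol}\label{s5}

\subsection{Convex cospheres}

\begin{proof}[Proof of Corollary \ref{frozen}]
Let $\xi'\in K_\Gamma(\delta,c_0)$. By \eqref{excess}, $E(s,\eta(s,\xi'))\le2\delta/T$ for a set of $s$ of measure at least $T/2$. For each $s$, the map $\xi'\mapsto\eta(s,\xi')\in\Sigma_{\gamma(s)}$ is uniformly bi-Lipschitz. By Fubini's theorem and the hypothesis,
\[
\sigma(\cC(\Gamma,\delta))\lesssim\min\{1,(\delta/T)^\beta\}.
\]
Insert this in \eqref{M}. The resulting expression is largest at $T=\lambda^{-1}$ or $T=T_0$, and Theorem \ref{main} gives the claim.
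\end{proof}

In Remark \ref{rem}(c), the symbol does not depend on $x_1$, so
\[
\Delta_\Gamma''(\xi_1)=\int_{\gamma_2(0)}^{\gamma_2(T)}(12\xi_1^2+2t^2)\,dt\gtrsim T\xi_1^2+T^3.
\]
The two sides are comparable for segments through $x_2=0$. Taking $\zeta_1=0$, we see that the largest cap has measure comparable to
\[
\min\{1,\ (\lambda T)^{-1/4},\ (\lambda T^3)^{-1/2}\}.
\]
The supremum in \eqref{M} is therefore attained, up to constants, at $T=T_0$, $\lambda^{-1/5}$ or $\lambda^{-1}$. These give the three stated exponents.

\subsection{Nonconvex cospheres}
We reduce to two variables by the following lemma.

\begin{lemma}\label{slice}
Let $\phi$ be real analytic near $0\in\R^d$, $d\ge2$, with $\phi(0)=0$ and $\nabla\phi(0)=0$. Suppose that for every smooth $b$ supported near $0$,
\[
\sup_{v\in\R^d}\Big|\int e^{i\mu(\phi+v\cdot\xi)}b\,d\xi\Big|=O(\mu^{-\beta}).
\]
Then the restriction of $\phi$ to some two-dimensional subspace has height at most $H:=\frac d{2\beta}$.
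\end{lemma}

\begin{proof}
Say that $\phi$ has positive weights $w\in\R^d$ in a coordinate system if each monomial $\xi^\alpha$ of its Taylor series satisfies $w\cdot\alpha\ge1$. Then $|\phi|\lesssim\mu^{-1}$ on the box with sides $\mu^{-w_j}$. We claim that
\begin{equation}\label{knapp}
\sum_jw_j\ge\beta\ \text{ in linear coordinates},\qquad\sum_jw_j\ge\min\{\beta,1\}\ \text{ in analytic coordinates}.
\end{equation}
For the first inequality, cut $e^{i\mu\phi}$ off smoothly to a small multiple of the box. The integral is $\gtrsim\mu^{-\sum w_j}$, and writing the cutoff as a Fourier integral shows that it is $O(\mu^{-\beta})$. For the second, Fourier inversion bounds the measure of $\{|\phi|\le\mu^{-1}\}$ near $0$ by $C\mu^{-\beta'}$ for each $\beta'<\min\{\beta,1\}$.

Let $\phi_k$ be the lowest homogeneous part of $\phi$. By \eqref{knapp}, $k\le2H$. Suppose that the lemma fails. On a generic plane, $\phi_k$ must then have a linear factor of multiplicity greater than $k/2$, since otherwise the height would be $k/2$. Restriction to a generic plane preserves the multiplicities of factors. So, after a linear change of variables, $\phi_k=\xi_d^{\,l}g$ with $l>k/2$ and $\xi_d\nmid g$.

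Write $\xi=(\bar\xi,\xi_d)$ and consider the planes $\{(s\omega,\xi_d)\}$, $\omega\in\R^{d-1}$. For generic $\omega$, the restrictions of $\phi$ have a common Newton polygon. It is generated by the pairs (degree in $\bar\xi$, degree in $\xi_d$) of the monomials of $\phi$. It has the vertex $(k-l,l)$ and does not contain $(k/2,k/2)$. Hence every supporting line $w_1i+w_2j=1$ at the diagonal point has $w_1<w_2$.

We run Varchenko's algorithm on all generic planes at once. Suppose that the Newton distance $\dd=(w_1+w_2)^{-1}$ is at most $H$. It is then smaller than the height. So the principal part, regarded as a polynomial in $\xi$, has an irreducible factor that involves $\xi_d$ and has multiplicity $\nu>\dd$. The principal part has degree at most $1/w_2<2\dd$ in $\xi_d$, so this factor has the form $A(\bar\xi)\xi_d-B(\bar\xi)$. If $A$ were nonconstant, comparing weights would give $\nu(w_1+w_2)\le1$, which is false. Thus we may take $A=1$, and $B$ is a homogeneous polynomial of degree $w_2/w_1\ge2$.

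Replacing $\xi_d$ by $\xi_d-B(\bar\xi)$ performs one step of the algorithm on each generic plane and leaves $\phi_k$ unchanged. Since the heights exceed $H$, we reach $\dd>H$ after finitely many steps.

Take a supporting line at the diagonal point in these final coordinates. It contains a vertex $(i,j)$ with $j\ge\dd>1$, so $w_2\le\frac12$. After increasing $w_1$ slightly if it is zero, $\phi$ has weights $(w_1,\dots,w_1,w_2)$ with
\[
0<w_1\le w_2\le\tfrac12,\qquad W:=(d-1)w_1+w_2\le\tfrac d2(w_1+w_2)<\beta.
\]
If $w_2>dw_1$, then $W<2w_2\le1$, which contradicts \eqref{knapp}.

If $w_2\le dw_1$, we return to the linear coordinates. The shears have order at least two, so $\phi$ has weights $(\tilde w,\dots,\tilde w,w_2)$ there, with $\tilde w=\max\{w_1,w_2/2\}$. Their sum is either $W$ or $\frac{d+1}2w_2\le\frac d2(w_1+w_2)$. In both cases it is less than $\beta$, which again contradicts \eqref{knapp}.
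\end{proof}

\begin{proof}[Proof of Theorem \ref{nonconvex}]
Fix $(x_0,\xi_0)$, and let $\phi$ be $a(x_0,\xi_0'+\cdot)$ minus its affine part. Lemma \ref{slice} gives a plane on which $\phi$ has height at most $\frac d{2\beta}$.

The eikonal solutions are analytic, and \eqref{expand} holds on a fixed complex neighborhood of $\xi_0'$. So the normalized phase $\psi$ of Section \ref{s3} is the sum of $\phi$, an affine function, and a holomorphic function that is small when $\Theta$ and $I$ are small. If the linear part is small, apply Theorem \ref{karp} on each parallel plane and integrate in the remaining variables. Otherwise the phase is nonstationary on the support of the amplitude, after shrinking $\Theta$ and $I$. In both cases,
\begin{equation}\label{disp}
|G_{t,r}|\lesssim h^{-d}\Big(1+\frac{|t-r|}h\Big)^{-\frac{2\beta}d}\log\Big(2+\frac{|t-r|}h\Big).
\end{equation}
If $q>2+d/\beta$, then $\frac{2\beta}d\theta>\frac2q$. Interpolation with the $L^2$ bound gives the hypothesis of Lemma \ref{reduce} with $A=h^{\frac2q-d\theta}=\lambda^{n-1-\frac{2n}q}$.
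\end{proof}

\section*{Appendix}

We show that the factor $\frac2d$ in \eqref{disp} is optimal for every $d\ge3$. In particular, convexity is needed for the frozen decay rate to persist. Let $m\ge3$, put $Q(\xi)=\sum_{j=1}^dj\,\xi_j^2$ for $\xi\in\R^d$, and consider
\[
a(t,\xi)=\partial_t\big[t(|\xi|^2-t^2)^m\big]+tQ(\xi).
\]
For small $t$ and $\xi$, the graph $\xi_n=1-a(t,\xi)$ is a piece of an analytic family of star-shaped hypersurfaces. Let $b$ be a radial cutoff equal to one near $0$.

\medskip
\noindent\textbf{Proposition A.1.}
\emph{Let $\beta=\frac d{2m}$. Uniformly in $v\in\R^d$ and small $t$,}
\[
\int e^{i\mu(a(t,\xi)+v\cdot\xi)}b\,d\xi=O(\mu^{-\beta}).
\]
\emph{For each small $t>0$, however, the kernel of $b(hD)U(t,-t)b(hD)$ on the diagonal is asymptotic to $c_t\,h^{-d+2\beta/d}$, with $c_t\ne0$.}

\begin{proof}
Put $r_0=|t|^{1/(2m-2)}$. For $r\ge r_0$,
\[
r^{-2m}a(t,rz)=|z|^{2m}\pm(r_0/r)^{2m-2}Q(z)+o(1)
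\]
as $t\to0$, in $C^\infty$ on compact sets.

On dyadic annuli $|\xi|\approx r\ge Cr_0$, the rescaled Hessian is nondegenerate. These annuli contribute at most a constant times
\[
\sum_rr^d\min\{1,(\mu r^{2m})^{-d/2}\}\lesssim\mu^{-\beta}.
\]
On the remaining ball we take $r=r_0$. The Hessian of $|z|^{2m}\pm Q(z)$ is a diagonal matrix with distinct entries plus a matrix of rank at most one, so it has rank at least $d-2$. This ball contributes at most a constant times
\[
r_0^d\min\{1,(\mu r_0^{2m})^{-(d-2)/2}\}\le\mu^{-\beta},
\]
because $\frac{d-2}2\ge\beta$. The same proof applies to any smooth amplitude supported near $0$.

Finally, $\int_{-t}^ta(s,\xi)\,ds=2t(|\xi|^2-t^2)^m$. The kernel on the diagonal is therefore
\[
(2\pi h)^{-d}\int e^{-2it(|\xi|^2-t^2)^m/h}\,b(\xi)^2\,d\xi.
\]
The origin is a nondegenerate critical point and contributes $O(h^{d/2})$ to the integral. In the variable $|\xi|^2-t^2$, the sphere $|\xi|=t$ contributes a nonzero multiple of $h^{1/m}$, and $\frac1m=\frac{2\beta}d$.
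\end{proof}

\end{document}
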